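\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Db}{\mathrm{D}^b}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\LDer}{\mathbb{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ord}{\operatorname{ord}}

\title[Non-commutative Laurent phenomenon for birational maps]{Non-commutative Laurent phenomenon for all birational maps of the plane}
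\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every birational map of the plane has a non-commutative lift which inherits its Laurent property, for the coordinates and for all other Laurent polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field and let $F$ be an arbitrary $k$-automorphism of $K=k(s,t)$, that is, a birational map of the plane. We call $F$ \emph{Laurent} if $F(s),F(t)\in k[s^{\pm1},t^{\pm1}]$.

The non-commutative counterpart of $K$ is the free skew field $D$ on two generators $x,y$. It contains the ring of non-commutative Laurent polynomials $k\langle x^{\pm1},y^{\pm1}\rangle=k[\Gamma]$, where $\Gamma$ is the free group on $x,y$. An automorphism of $D$ is \emph{Laurent} if it sends $x$ and $y$ into $k[\Gamma]$. Between $k[\Gamma]$ and $D$ lies the local ring $A$ of elements which can be built from $x,y$ by algebra operations and by inverting expressions that stay non-zero under $(x,y)\mapsto(s,t)$. This substitution is a homomorphism $A\to K$, $a\mapsto\bar a$.

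The formulas
\begin{equation}\label{elementary}
(x,y)\mapsto(y,x),\qquad (x,y)\mapsto(x,y^{-1}),\qquad (x,y)\mapsto(x,\,ya(x)+b(x)),
\end{equation}
where $a,b\in k(x)$ and $a\ne0$, define automorphisms of $D$ preserving $A$. By the Noether--Castelnuovo theorem their commutative versions generate $\Aut K$. A \emph{lift} of $F$ is a product of automorphisms \eqref{elementary} inducing $F$, composed with any inner automorphism $\Ad_c:a\mapsto cac^{-1}$ of $D$. Usnich \cite{Us07} showed over $\mathbf C$ that $F$ determines its lift up to an inner automorphism. The individual factors of such a product usually have many denominators, even when $F$ has none.

Our main result is the following.

\begin{theorem}\label{main}
One can assign to every $F\in\Aut K$ a lift $F_{nc}$, and to every $W\in k[s^{\pm1},t^{\pm1}]$ an element $W_{nc}\in k[\Gamma]$ with $\overline{W_{nc}}=W$, so that for all $F$, $W$ and all integers $n$ the following holds.
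\begin{enumerate}
\item $F_{nc}^n$ is Laurent up to an inner automorphism if and only if $F^n$ is Laurent.
\item If $F^j$ is Laurent for all $j$ between $0$ and $n$ inclusive, then $F_{nc}^n$ is Laurent.
\item Under the hypothesis of \textup{(2)}, $F_{nc}^n(W_{nc})$ is a non-commutative Laurent polynomial if and only if $F^n(W)$ is a Laurent polynomial.
\end{enumerate}
For $F:(s,t)\mapsto(H(s)/t,\,s)$, with any non-zero $H\in k(s)$, one can take
\begin{equation}\label{kontsevich}
F_{nc}:(x,y)\mapsto(y^{-1}H(x),\,y^{-1}xy).
\end{equation}
\end{theorem}

Thus whenever all iterates of a birational map are Laurent, so are all iterates of $F_{nc}$. In this case (3) shows that the homomorphism
\[
\bigcap_{n\in\mathbf Z}F_{nc}^n\bigl(k\langle x^{\pm1},y^{\pm1}\rangle\bigr)\longrightarrow\bigcap_{n\in\mathbf Z}F^n\bigl(k[s^{\pm1},t^{\pm1}]\bigr)
\]
is surjective. For cluster mutations the target is the upper cluster algebra. Note that $W_{nc}$ does not depend on $F$.

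The Laurent property of \eqref{kontsevich} was conjectured by Kontsevich, see \cite{Ko}. Usnich \cite{Us10} proved it for monic reversible polynomials $H$. Berenstein and Retakh \cite{BR} treated two alternating binomials. Positivity of the coefficients for binomials was established in increasing generality in \cite{DK,LS,Ru12}. Rupel \cite{Ru19} obtained the Laurent property and positivity for a periodic sequence made of two monic polynomials with constant term $1$ and their reversals. The Laurent statements of these papers follow from their commutative versions (cf.\ \cite{FZ}) by Theorem \ref{denominators} below. We say nothing about positivity.

All those maps preserve the commutator $q=x^{-1}y^{-1}xy$, or its mirror image, and their commutative versions preserve the form $ds\wedge dt/st$. Theorem \ref{main} requires no invariant of this kind. For a simple example, take any non-zero polynomial $H$. The map $(s,t)\mapsto(s+t,\,H(s+t)/t)$ is an automorphism of $k[s,t,H(s)/t]$, so its iterates are Laurent. Its lift $F_{nc}$ is $(x,y)\mapsto(y^{-1}xy+y,\,y^{-1}H(x+y))$.

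In fact we control the denominators of arbitrary compositions. Let $C\subset\mathbb A^2$ be an irreducible rational curve of degree $d$. Write the normalization of its closure in $\PP^2$ as $(\gamma_0:\gamma_1:\gamma_2)$, where the $\gamma_i$ are binary forms of degree $d$, $s=\gamma_1/\gamma_0$ and $t=\gamma_2/\gamma_0$. Let $M_C(x,y)$ be the $2d\times2d$ Sylvester matrix whose columns list the coefficients of the binary forms
\[
(\gamma_1-x\gamma_0)h,\qquad(\gamma_2-y\gamma_0)h,
\]
where $h$ runs over the monomials of degree $d-1$. The resultant $\det M_C(s,t)$ vanishes exactly on $C$, so $M_C(x,y)$ is invertible over $A$. For a set $\Sigma$ of such curves let $R_\Sigma\subset A$ be the algebra generated by $x,y$ and the entries of $M_C(x,y)^{-1}$ for $C\in\Sigma$. If $\Sigma$ is empty then $R_\Sigma=k\langle x,y\rangle$. The two coordinate axes have matrices
$\left(\begin{smallmatrix}-x&-y\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}-x&-y\\1&0\end{smallmatrix}\right)$, and together they give $R_\Sigma=k[\Gamma]$. We say that a function \emph{has poles in $\Sigma$} if all its polar curves in $\mathbb A^2$ belong to $\Sigma$.

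The lifts $F_{nc}$ are the \emph{normalized} lifts of Definition \ref{normalized}.

\begin{theorem}\label{denominators}
Let $\phi_1,\dots,\phi_n$ be normalized lifts of $F_1,\dots,F_n\in\Aut K$. Put $G_j=F_1\cdots F_j$ and $\psi=\phi_1\cdots\phi_n$. If $G_j(s)$ and $G_j(t)$ have poles in $\Sigma$ for $1\le j\le n$, then $\psi(x),\psi(y)\in R_\Sigma$. Moreover, for a Laurent polynomial $W$ we then have $\psi(W_{nc})\in R_\Sigma$ if and only if $G_n(W)$ has poles in $\Sigma$.
\end{theorem}

Polar curves of a birational map are rational, so the hypothesis always holds for some finite $\Sigma$. For $\Sigma=\emptyset$ we find that every birational morphism $\mathbb A^2\to\mathbb A^2$ lifts to an endomorphism of the free algebra which extends to an automorphism of $D$. For polynomial automorphisms this is immediate from their tameness, but birational endomorphisms are much more complicated \cite{Da}.

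It is natural to ask for a lift such that, for each single $n$, the map $F_{nc}^n$ is Laurent whenever $F^n$ is. This is impossible. Neither the inner automorphism in (1) nor the intermediate iterates in (2) can be omitted, however the lift is chosen.

\begin{proposition}\label{sharp}
For $k=\mathbf C$ there is $F\in\Aut K$ with $F^2:(s,t)\mapsto(t^{-1},st)$ such that no lift of $F$ has a Laurent square.
\end{proposition}

Here is the plan of the proof. To a pair $p$ of non-commuting elements of $D$ we attach a sheaf $\EE_p$ on $\PP^2$, a non-commutative version of the ideal sheaf of a point. It has a distinguished trivialization along the line at infinity $L$. If $\phi$ is a lift of $F$, then $\EE_{(x,y)}$ and $\EE_{\phi(x,y)}$ become isomorphic on a surface resolving $F$. The two preimages of $L$ on that surface meet, and we normalize $\phi$ by asking the two trivializations to agree at a common point.

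Next, for a connected union $Z\supset L$ of smooth rational curves on a blow-up $X$ of $\PP^2$, we form the quotient category
\[
\CC(X,Z)=\Db(X)/\langle\OO_X,\ \OO_C(-1):C\subset Z\rangle .
\]
Each endomorphism of $\OO_L$ in this category gives a non-commutative expression in $x,y$. We show that every regular function on $X\setminus Z$ is the commutative value of such an expression. Finally, the object $\OO_C(-1)$ accounts for exactly one denominator, namely $M_C$, and this yields Theorem \ref{denominators}.

The idea of resolving the map and passing to a quotient of the derived category is due to Usnich \cite{Us07,Us10}. On the affine plane $\EE_p$ is the projective module of Ojanguren and Sridharan \cite{OS}; for quaternions its relation with bundles on $\PP^2$ was studied in \cite{KPS}. The recovery of $p$ from $\EE_p$ imitates the monad description of bundles framed on a line \cite{Do}.

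\section{Resolution of a lift}

Tensor products with algebras are taken over $k$. We use the following facts from \cite{Co}. The skew field $D$ has centre $k$. It is the universal field of fractions of each of the free ideal rings $k\langle x,y\rangle$, $k[\Gamma]$ and $k(x)*_kk[y]$, so automorphisms of these rings extend to $D$.

Fix a bi-invariant total order on $\Gamma$ in which elements of smaller total degree are smaller. For a field $k'$, let $k'((\Gamma))$ be the Malcev--Neumann skew field of series with well-ordered support. The \emph{leading term} of a non-zero series is its lowest term, and leading terms are multiplicative. By a theorem of Lewin \cite{Le}, the skew subfield generated by $k'[\Gamma]$ is the free skew field over $k'$. In particular, for each field extension $k'$ of $k$ the ring $D\otimes k'$ embeds in the skew field $k'((\Gamma))$.

\begin{lemma}\label{expansion}
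There is an embedding $\iota:D\to K((\Gamma))$ with $\iota(x)=s+x$ and $\iota(y)=t+y$. For $a\in A$ the element $\iota(a)$ is a power series in $x,y$ which starts with $\bar a+(\partial_s\bar a)x+(\partial_t\bar a)y$. If non-zero $a,a'\in A$ are conjugate in $D$, then $\iota(a)$ and $\iota(a')$ have the same leading coefficient, and $\bar a=\bar a'$.
\end{lemma}

\begin{proof}
Embed $D$ in the free skew field over $K$ and apply the translation by $(s,t)$. The second statement holds for $x,y$, and it survives sums, products and inversion of elements with $\bar a\ne0$. Conjugation changes neither the coefficient nor the total degree of a leading term, which gives the last statement.
\end{proof}

Let $(z_0:z_1:z_2)$ be coordinates on $\PP^2$ and let $L=\{z_0=0\}$. For a pair $p=(x_p,y_p)$ of elements of a $k$-algebra $S$, consider the complex of sheaves of left $S$-modules
\[
\KK_p=\bigl[\,S\otimes\OO(-2)\longrightarrow S\otimes\OO(-1)^2\,\bigr],\qquad a\mapsto a\,(z_1-x_pz_0,\ z_2-y_pz_0),
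\]
placed in degrees $-1,0$. Let $\EE_p$ be its cokernel. On $L$ the map $(a,b)\mapsto z_1b-z_2a$ is a quasi-isomorphism $\KK_p|_L\to S\otimes\OO_L$. The section $\epsilon_p$ of $\EE_p|_L$ corresponding to $1$ is called the \emph{framing}. We keep this name and notation for its pull-backs.

\begin{lemma}\label{split}
Let $S=D$ and $x_py_p\ne y_px_p$. Then the differential of $\KK_p$ is locally split injective. Locally $\EE_p\cong(D\otimes\OO)^2e$, where $e$ is an idempotent matrix which has rank one under every homomorphism to a skew field.
\end{lemma}

\begin{proof}
On a chart $z_i=1$ write the differential as a row $u=(u_1,u_2)$. The right ideal generated by $u_1,u_2$ contains $u_1u_2-u_2u_1=[x_p,y_p]z_0^2$, hence $z_0^2$. It then contains $u_1(z_1+x_pz_0)+z_0^2x_p^2=z_1^2$, and likewise $z_2^2$. So $uv=1$ for some column $v$, and we take $e=1-vu$.
\end{proof}

A \emph{model} is a smooth projective surface $Y$ with function field $K$. For $F\in\Aut K$ we have the birational map $\pi_F=(1:F(s):F(t))$ from $Y$ to $\PP^2$, and we put $\pi=\pi_{\mathrm{id}}$. We say that $Y$ \emph{resolves} $F$ if $\pi$ and $\pi_F$ are morphisms.

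In the rest of this section $\phi$ is a lift of $F$, the model $Y$ resolves $F$, and
\[
p=(x,y),\qquad p'=(x',y')=\phi(p),\qquad(s',t')=(F(s),F(t)).
\]
Put $D_K=D\otimes K$. The generic stalks of $\pi^*\EE_p$ and $\pi_F^*\EE_{p'}$ are
\[
P=D_K^2/D_Ku,\qquad P'=D_K^2/D_Ku',
\]
where $u=(s-x,\,t-y)$ and $u'=(s'-x',\,t'-y')$.

\begin{lemma}\label{theta}
The modules $P$ and $P'$ are isomorphic. Every isomorphism $P'\to P$, after multiplication by a suitable element of $K^*$, extends to an isomorphism $\theta:\pi_F^*\EE_{p'}\to\pi^*\EE_p$.
\end{lemma}

\begin{proof}
It is enough for the first claim to show that $u'\in D^*\,u\,GL_2(D_K)$. This says that $\phi\otimes F$ preserves the set $D^*\,u\,GL_2(D_K)$, so it can be checked on generators. It is clear for inner automorphisms and for the exchange of $x$ and $y$. For the other maps \eqref{elementary} it follows from
\begin{gather*}
t^{-1}-y^{-1}=-(t-y)\,t^{-1}y^{-1},\\
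ta(s)+b(s)-ya(x)-b(x)\in(t-y)\,a(x)+(s-x)D_K .
\end{gather*}

Now take any isomorphism $P'\to P$. On a small affine open set $U\subset Y$, present the two sheaves by idempotents $e,e'$ as in Lemma \ref{split}. The isomorphism and its inverse are given by matrices $M=e'Me$ and $M'=eM'e'$ over $D_K$, with $MM'=e'$ and $M'M=e$.

Expand the entries of $M$ in a $k$-basis of $D$. For an irreducible curve $C$ meeting $U$, let $m_C$ be the least order along $C$ of the resulting coefficients. Define $m'_C$ from $M'$ in the same way. If $\varpi$ is a uniformizer at $C$, then $\varpi^{-m_C}M$ and $\varpi^{-m'_C}M'$ have non-zero reductions over $D\otimes k(C)$. Embed this ring in a skew field. The reductions become non-zero maps between the one-dimensional images of $e$ and $e'$, so their product is non-zero. Hence $m_C+m'_C=0$.

Thus $\varpi^{-m_C}M$ is an isomorphism of the stalks at the generic point of $C$. This characterizes $m_C$ independently of the choices, and we get a divisor $\Theta=\sum m_CC$ on $Y$. If $h$ is an equation of $\Theta$ on $U$, the coefficients of $h^{-1}M$ and $hM'$ have no poles, so they are regular. Therefore
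\[
\pi_F^*\EE_{p'}\cong\pi^*\EE_p(-\Theta).
\]

Let $N$ be a divisor and let $H$ be the pull-back of a line by $\pi$. Counting dimensions over $D$ and using Riemann--Roch, we get
\[
\chi(\pi^*\EE_p(N))=2\chi(\OO(N-H))-\chi(\OO(N-2H))=\chi(\OO(N))-1,
\]
since $H^2=1$. The same formula holds for $\pi_F^*\EE_{p'}$. So $\chi(\OO(N-\Theta))=\chi(\OO(N))$ for all $N$, and $\Theta$ is numerically trivial. As $Y$ is rational, $\Theta$ is principal.
\end{proof}

\begin{definition}\label{normalized}
The lift $\phi$ is \emph{normalized} if, on some model $Y$ resolving $F$, there are an isomorphism $\theta:\pi_F^*\EE_{p'}\to\pi^*\EE_p$ and a closed point $b\in\pi^{-1}(L)\cap\pi_F^{-1}(L)$ with $\theta(\epsilon_{p'}(b))=\epsilon_p(b)$.
\end{definition}

Suppose that $\phi$ is normalized and that $\psi$ is a lift of $G$. Apply $\psi$ to the coefficients and $G$ to the function field. We obtain, on some model, an isomorphism
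\begin{equation}\label{transport}
\pi_{GF}^*\EE_{\psi\phi(p)}\longrightarrow\pi_G^*\EE_{\psi(p)}
\end{equation}
which matches the two framings at some point. The same is then true on every model dominating that one.

\begin{lemma}\label{existence}
Every $F$ has a normalized lift. The inverse of a normalized lift is normalized, and so is its product with an affine automorphism on either side. The automorphism \eqref{kontsevich} is a normalized lift.
\end{lemma}

\begin{proof}
Take any lift and any $\theta$. The divisors $\pi^*L$ and $\pi_F^*L$ have intersection number $\deg F>0$, so they have a common point $b$. Write $\theta(\epsilon_{p'}(b))=a\epsilon_p(b)$ with $a\in D^*$, and put $p''=a^{-1}p'a$. Right multiplication by $a^{-1}$ is an isomorphism $\EE_{p''}\to\EE_{p'}$ which sends $\epsilon_{p''}$ to $a^{-1}\epsilon_{p'}$. Hence $\Ad_{a^{-1}}\phi$ is normalized.

For the inverse, take $\psi=\phi^{-1}$ in \eqref{transport}. For an affine automorphism $\theta$ is given by a constant matrix, and after rescaling it matches the framings at all points of $L$. This gives the statement on products.

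Up to an inner automorphism, \eqref{kontsevich} is $(x,y)\mapsto(y^{-1}H(x),x)$, so it is a lift. Here $s'=H(s)/t$, $t'=s$, and
\[
u\begin{pmatrix}\dfrac{H(s)-H(x)}{s-x}&y\\[2mm]-s'&0\end{pmatrix}=y\,u'.
\]
Let $e_i\in P$ and $e_i'\in P'$ be the classes of the standard basis vectors. The matrix above gives an isomorphism $P\to P'$ with $e_2\mapsto-s'e_1'$. By Lemma \ref{theta} there is $\theta$ with
\begin{equation}\label{match}
\theta(-e_1'/t')=h\,e_2/s,\qquad h\in K^*.
\end{equation}

Choose $Y$ containing the curve $C$ which is the divisor $s=\infty$ of $\PP^1\times\PP^1$. Both $\pi$ and $\pi_F$ map $C$ into $L$. At the generic point of $C$ the section $e_2/s=(0,1/z_1)$ is regular and restricts to $\epsilon_p$. If $\ord_Ct'\le\ord_Cs'$, then in the same way $-e_1'/t'$ is regular and restricts to $\epsilon_{p'}$. Otherwise $\ord_Cs'<\ord_Ct'<0$, and $e_2'/s'$ has these properties. In that case we use the relation
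\[
(1-x'/s')(-e_1'/t')=(1-y'/t')(e_2'/s').
\]
Both factors $1-x'/s'$ and $1-y'/t'$ restrict to $1$ on $C$, so again $-e_1'/t'$ has no pole and restricts to $\epsilon_{p'}$.

By \eqref{match}, $h$ is a unit along $C$, and $\theta(\epsilon_{p'}(b))=h(b)\epsilon_p(b)$ at a general point $b\in C$. It remains to divide $\theta$ by the constant $h(b)$.
\end{proof}

\section{Category associated to a curve on a rational surface}

Let $\pi:X\to\PP^2$ be a birational morphism from a smooth projective surface, and let $\Db(X)$ be the bounded derived category of coherent sheaves. A pair $p$ in an algebra $S$ defines an exact functor to the derived category of left $S$-modules,
\[
\Phi_p(\FF)=\RG(X,\FF\otimes\pi^*\KK_p).
\]
A homomorphism of algebras taking $p$ to $p'$ induces a natural transformation $\Phi_p\to\Phi_{p'}$. For a birational morphism $\beta:Y\to X$ of smooth projective surfaces, the projection formula gives $\Phi_p(\LDer\beta^*\FF)=\Phi_p(\FF)$. In particular $\Phi_p(\OO_X)=0$, since $\OO(-1)$ and $\OO(-2)$ have no cohomology on $\PP^2$.

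For a curve $C\cong\PP^1$ on $X$ we write $\OO_C(m)$ for the line bundle of degree $m$ on $C$.

\begin{lemma}\label{vanishing}
Let $C\subset X$ be a smooth rational curve. If $\pi(C)$ is a point or the line $L$, then $\Phi_p(\OO_C(-1))=0$. The same holds if $\pi(C)$ is the closure of a curve $C_0\subset\mathbb A^2$ such that $M_{C_0}(p)$ is invertible over $S$.
\end{lemma}

\begin{proof}
If $\pi(C)$ is a point, the terms of $\OO_C(-1)\otimes\pi^*\KK_p$ are sums of copies of $\OO_C(-1)$. If $\pi(C)=L$, this complex is quasi-isomorphic to $S\otimes\OO_C(-1)$. In the last case $\pi|_C$ is the normalization $(\gamma_0:\gamma_1:\gamma_2)$, and $\Phi_p(\OO_C(-1))$ is computed by the map
\[
S\otimes H^1(\OO_C(-2d-1))\longrightarrow S\otimes H^1(\OO_C(-d-1))^2 .
\]
By Serre duality an element of the source is an $S$-valued linear function on binary forms of degree $2d-1$. Written as a row, it is multiplied on the right by $M_{C_0}(p)$.
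\end{proof}

\begin{lemma}\label{pullback}
Let $\beta:Y\to X$ be a birational morphism of smooth projective surfaces and let $C\subset X$ be a smooth rational curve. Then $\LDer\beta^*\OO_C(-1)$ lies in the triangulated subcategory generated by the sheaves $\OO_{C'}(-1)$, where $C'$ runs over the components of $\beta^{-1}(C)$.
\end{lemma}

\begin{proof}
By induction it is enough to treat the blow-up of one point of $C$. Then $\LDer\beta^*\OO_C(-1)$ is a line bundle on $\widetilde C\cup E$, of degree $-1$ on the strict transform $\widetilde C$ and of degree $0$ on the exceptional curve $E$. Its restriction map to $\OO_{\widetilde C}(-1)$ has kernel $\OO_E(-1)$.
\end{proof}

From now on assume that $\pi:X\to\PP^2$ is an isomorphism over a neighbourhood of $L$, and regard $L$ as a curve on $X$. Let $Z\supset L$ be a connected curve whose other components are exceptional curves of $\pi$ or strict transforms of the coordinate axes. Define $\CC=\CC(X,Z)$ as the Verdier quotient of $\Db(X)$ by the thick subcategory generated by $\OO_X$ and by $\OO_C(-1)$ for all components $C$ of $Z$. For every closed point $b\in C$ the restriction $\OO_C\to\OO_b$ is an isomorphism in $\CC$.

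Let $p$ be a pair of invertible elements of $S$. By Lemma \ref{vanishing} the functor $\Phi_p$ descends to $\CC$. Since $\Phi_p(\OO_L)=S\epsilon_p$, every $w\in\End_\CC(\OO_L)$ has a \emph{value} $w(p)\in S$, defined by
\[
\Phi_p(w)(\epsilon_p)=w(p)\,\epsilon_p .
\]
Values commute with homomorphisms of algebras. So $w(p)$ is obtained by substituting $p$ into the non-commutative Laurent polynomial $w(x,y)\in k[\Gamma]$.

\begin{lemma}\label{coordinates}
There are $w_1,w_2\in\End_\CC(\OO_L)$ with $w_1(x,y)=x$ and $w_2(x,y)=y$.
\end{lemma}

\begin{proof}
The connecting morphism $\delta:\OO_L\to\OO(-L)[1]$ and the morphism $z_0:\OO(-2L)\to\OO(-L)$ are invertible in $\CC$. Put $w_i=\delta^{-1}\circ(z_iz_0^{-1})[1]\circ\delta$.

We compute on $\PP^2$. The projection $\KK_p\to S\otimes\OO(-2)[1]$ identifies $H^0\Phi_p(\OO_L)$ with $S\otimes H^1(\OO_L(-2))$, and $H^1\Phi_p(\OO(-1))$ with $S\otimes H^2(\OO(-3))$. Under these identifications $\epsilon_p$ and $\Phi_p(\delta)$ are defined over $k$. So $\delta$ sends $\epsilon_p$ to a non-zero scalar multiple of the \v Cech class $1/(z_0z_1z_2)$.

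Next, $H^1\Phi_p(\OO(-2))$ is the kernel of $S\otimes H^2(\OO(-4))\to S\otimes H^2(\OO(-3))^2$. It is freely generated by
\[
\frac1{z_0z_1z_2}\Bigl(\frac1{z_0}+\frac{x_p}{z_1}+\frac{y_p}{z_2}\Bigr).
\]
Multiplication by $z_0,z_1,z_2$ takes this class to $1/(z_0z_1z_2)$ times $1,x_p,y_p$ respectively.
\end{proof}

As a by-product we recover, in any characteristic, the result of \cite{Us07} that two lifts of one map differ by an inner automorphism. Indeed, for a lift of the identity, Lemma \ref{theta} gives $\theta:\EE_{p'}\to\EE_p$ on $\PP^2$ itself. Write $\theta(\epsilon_{p'})=a\epsilon_p$. Since $\theta$ commutes with the action of $w_1$ and $w_2$, we get $x'a=ax$ and $y'a=ay$.

Our next goal is to obtain all regular functions on $X\setminus Z$ as commutative values. For this we need many sheaves of rank one which vanish in $\CC$.

\begin{lemma}\label{null}
Let $C_0$ be a component of $Z$, let $b\in C_0$ be a closed point and let $m\ge0$. There is a coherent sheaf $\II$ with $\OO_X\subset\II\subset K$ such that:
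\begin{enumerate}
\item $\II$ is zero in $\CC$ and invertible at $b$;
\item outside a finite subset of $Z$ we have $\II=\OO_X(\sum m_CC)$, where the sum is over the components of $Z$ and all $m_C\ge m$;
\item $\II(C_0)/\II$ has a global section which does not vanish at $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ consist of $b$ and the singular points of $Z$. We start with $\II=\OO_X$ and enlarge it by moves, keeping it zero in $\CC$ and invertible at all points of $T$.

For a component $C$, the quotient $\II(C)/\II=\II(C)\otimes\OO_C$ is a sheaf of rank one on $\PP^1$. So it is the direct sum of a line bundle $\OO_C(d_C)$ and a torsion sheaf supported outside $T$. If $d_C\ge-1$, we can make a \emph{move at $C$}. Choose an embedding $\OO_C(-1)\to\OO_C(d_C)$ which does not vanish on $T$, and replace $\II$ by the preimage $\II'\subset\II(C)$ of its image.

We have $\II'/\II=\OO_C(-1)$, so $\II'$ is zero in $\CC$. Also $\II'=\II(C)$ outside a finite subset of $C\setminus T$. Hence the move adds $C\cdot C'$ to $d_{C'}$ for each $C'\ne C$. It replaces $d_C$ by $C^2-1$, because $\II'$ surjects onto $\OO_C(-1)$. As $L^2=1$, we have $d_L\ge0$ at every stage.

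We claim that from any stage we can reach $d_C\ge0$, using only moves at components which are nearer to $L$ than $C$ in the dual graph of $Z$. We argue by induction on the distance. For $C\ne L$ take a neighbour $C'$ of $C$ nearer to $L$. By induction we can make $d_{C'}\ge0$ and then move at $C'$, as many times as we like. Each repetition increases $d_C$, which proves the claim.

So we can make at least $m$ moves at every component, and afterwards arrange that $d_{C_0}\ge0$.
\end{proof}

\begin{proposition}\label{surjective}
For every regular function $W$ on $X\setminus Z$ there is $w\in\End_\CC(\OO_L)$ with $w(s,t)=W$.
\end{proposition}

\begin{proof}
Take $S=K$ and $p=(s,t)$, and write $\Phi=\Phi_p$. The complex $\pi^*\KK_p$ is the Koszul resolution of the ideal of the $K$-point of $X\times\operatorname{Spec}K$ given by the generic point $\eta$ of $X$. Hence for a coherent sheaf $\FF$ we have
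\[
H^0\Phi(\FF)=\ker\bigl(H^0(X,\FF)\otimes K\to\FF_\eta\bigr),
\]
and $\epsilon_p$ corresponds to $1\in H^0(\OO_L)\otimes K$. Put
\[
\Lambda(\FF)=\{\Phi(f)(1):f\in\Hom_\CC(\OO_L,\FF)\}\subset H^0(X,\FF)\otimes K .
\]
Then $B=\Lambda(\OO_L)$ is a subalgebra of $K$, and $s,t\in B$ by Lemma \ref{coordinates}. Each $\Lambda(\FF)$ is a $B$-module, functorial for morphisms in $\CC$. Since $Z$ is connected, for each closed point $b\in Z$ a chain of restriction maps gives an isomorphism $\OO_L\cong\OO_b$ in $\CC$ which takes $1$ to $1$. So $\Lambda(\OO_b)=B$. We must prove that $W\in B$.

\emph{Step 1.} Call $b\in Z$ \emph{good} if for each $r\ge1$ the projection $\OO/\mathfrak m_b^r\to\OO_b$ has a right inverse $\sigma$ in $\CC$ with $\Phi(\sigma)(1)\in(\OO/\mathfrak m_b^r)\otimes B$. If $\FF$ has finite length and is supported at good points, then
\begin{equation}\label{finite}
\Lambda(\FF)=H^0(X,\FF)\otimes B .
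\end{equation}
To see this we may assume that the support is one point $b$, and use induction on the length. Take an exact sequence $0\to\FF'\to\FF\to\OO_b\to0$ and a section $f$ of $\FF$ mapping to $1$. View $f$ as a morphism $\OO/\mathfrak m_b^r\to\FF$ with $r$ large. Then $f\sigma$ splits the sequence in $\CC$, so
\[
\Lambda(\FF)=\Lambda(\FF')+B\cdot\Phi(f\sigma)(1).
\]
Since $\Phi(f\sigma)(1)\in f\otimes1+H^0(X,\FF')\otimes B$, this proves \eqref{finite}.

\emph{Step 2.} Let $b$ lie on the component $C$. Let $\II$ satisfy (1) and (3) of Lemma \ref{null} for $C_0=C$, and put $\FF=\II(C)$. Choose a section $h$ of $\FF/\II$ and a trivialization of $\FF$ near $b$ such that $h(b)=1$. The diagram
\[
\OO_b\xleftarrow{\ \sim\ }\OO_C\xrightarrow{\ h\ }\FF/\II\xleftarrow{\ \sim\ }\FF\longrightarrow\OO/\mathfrak m_b^r
\]
defines a right inverse $\sigma$ of the projection in $\CC$. The element $\Phi(\sigma)(1)$ is the image of the unique $\tilde h\in H^0\Phi(\FF)$ lying over $h\otimes1$, and $\tilde h\in\Lambda(\FF)$. So $b$ is good provided that $\tilde h\in H^0(X,\FF)\otimes B$.

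\emph{Step 3.} For $b\in L$ we can take $C=L$ and $\II=\OO_X$. Then $h$ is the class of some $\ell\in ks+kt\subset B$, and $\tilde h=\ell\otimes1-1\otimes\ell$. So the points of $L$ are good.

Fix $b\in L$. For a torsion-free coherent sheaf $\FF$, the map $H^0(X,\FF)\to\FF/\mathfrak m_b^r\FF$ is injective for large $r$. Applying \eqref{finite} to its target, we get
\begin{equation}\label{torsionfree}
\Lambda(\FF)\subset H^0(X,\FF)\otimes B .
\end{equation}
By Step 2 it follows that all points of $Z$ are good.

\emph{Step 4.} Take $\II$ from Lemma \ref{null}, with $m$ at least the order of every pole of $W$. Put $\FF=\II+\OO_XW\subset K$. The quotient $\FF/\II$ has finite length and is supported on $Z$. By \eqref{finite} the class of $W\otimes1$ belongs to $\Lambda(\FF/\II)$.

The projection $\FF\to\FF/\II$ is an isomorphism in $\CC$, and it maps $W\otimes1-1\otimes W\in H^0\Phi(\FF)$ to this class. Hence $W\otimes1-1\otimes W\in\Lambda(\FF)$. Now \eqref{torsionfree} gives $W\in B$.
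\end{proof}

We can now define $W_{nc}$ for a Laurent polynomial $W$. Let $X$ be obtained from $\PP^2$ by blowing up points over $\mathbb A^2$ until $W$ defines a morphism $X\setminus L\to\PP^1$. Let $Z$ be the support of $L+\Delta$, where $\Delta$ is the polar divisor of $W$ on $X$. The divisor $\Delta$ is nef, being zero or a member of a pencil without fixed components. So $L+\Delta$ is nef with positive square, and $Z$ is connected by the Hodge index theorem. Its components are of the required kind because $W$ is a Laurent polynomial. Choose $w$ by Proposition \ref{surjective} and put
\[
W_{nc}=w(x,y)\in k[\Gamma].
\]
For $W=s,t$ we take $X=\PP^2$, $Z=L$ and $w=w_1,w_2$, so that $s_{nc}=x$ and $t_{nc}=y$. By construction:
\begin{itemize}
\item[$(*)$] on any blow-up of $X$, one of the functions $s,t,W$ has a pole along each curve lying over $Z$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{denominators}]
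Put $S=R_\Sigma$. The element $\psi(W_{nc})$ is conjugate to an element of $A$ with commutative value $G_n(W)$. Commutative values of elements of $S$ have poles in $\Sigma$. So the ``only if'' part follows from Lemma \ref{expansion}.

Suppose now that $G_n(W)$ has poles in $\Sigma$. We prove that $\psi(W_{nc})\in S$; the cases $W=s,t$ then give the first assertion. Let $X,Z,w$ be the data defining $W_{nc}$. Put $G_0=\mathrm{id}$, $\pi_j=\pi_{G_j}$ and $p_j=\phi_1\cdots\phi_j(x,y)$.

Choose a model $Y$ on which $\pi_0,\dots,\pi_n$ are morphisms and $\pi_n$ factors through a morphism $\beta:Y\to X$. By \eqref{transport} we may assume that there are isomorphisms $\pi_j^*\EE_{p_j}\to\pi_{j-1}^*\EE_{p_{j-1}}$ on $Y$, each matching the framings at a point $b_j$. We use them to identify all these sheaves with $\EE=\pi_0^*\EE_{p_0}$. Thus $\EE$ has a framing $\epsilon_j$ along the connected curve $L_j=\pi_j^{-1}(L)$, and
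\begin{equation}\label{chain}
b_j\in L_{j-1}\cap L_j,\qquad\epsilon_{j-1}(b_j)=\epsilon_j(b_j).
\end{equation}

Let $\Phi_S$ and $\Phi_D$ be the functors on $\Db(Y)$ defined by $\pi_0$ and the pair $(x,y)$, taken in $S$ and in $D$ respectively. Put
\[
N(\FF)=\operatorname{Im}\bigl(H^0\Phi_S(\FF)\to H^0\Phi_D(\FF)\bigr).
\]
Let $C$ be a component of some $L_j$ or of $\beta^{-1}(Z)$. It is a smooth rational curve. One of the functions $G_j(s)$, $G_j(t)$, $G_n(W)$ has a pole along it, by $(*)$ in the second case. So $\pi_0(C)$ is a point, the line $L$, or the closure of a curve from $\Sigma$. Lemma \ref{vanishing} gives
\begin{equation}\label{killed}
\Phi_S(\OO_C(-1))=0,\qquad\Phi_D(\OO_C(-1))=0 .
\end{equation}

We claim that
\begin{equation}\label{lattice}
N(\OO_b)=S\epsilon_j(b)\quad\text{for all closed points }b\in L_j .
\end{equation}
For $j=0$ this follows from the definition of the framing. If it holds for $j-1$, then by \eqref{chain} it holds for $j$ at the point $b_j$. For a component $C$ of $L_j$ and a point $b\in C$, both functors invert $\OO_C\to\OO_b$, by \eqref{killed}. So \eqref{lattice} at $b$ is equivalent to $N(\OO_C)=S\epsilon_j|_C$, a condition independent of $b\in C$. Since $L_j$ is connected, the claim follows.

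By \eqref{killed} and Lemma \ref{pullback}, the functors $\Phi_S\circ\LDer\beta^*$ and $\Phi_D\circ\LDer\beta^*$ descend to $\CC(X,Z)$, together with the natural transformation between them. The second of them is $\Phi_{p_n}$, because $\pi_0^*\KK_{p_0}$ and $\pi_n^*\KK_{p_n}$ both resolve $\EE$. Therefore $\Phi_{p_n}(w)$ preserves the submodule
\[
N(\LDer\beta^*\OO_L)\subset\Phi_{p_n}(\OO_L)=D\epsilon_n .
\]
Choose a point $o\in L$ over which $\beta$ is an isomorphism. The map $\OO_L\to\OO_o$ is invertible in $\CC(X,Z)$, so by \eqref{lattice} this submodule is $S\epsilon_n$. Hence $w(p_n)\in S$. Finally $w(p_n)=\psi(w(x,y))=\psi(W_{nc})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_{nc}$ be any normalized lift of $F$. By Lemma \ref{existence} it exists, its inverse is normalized, and \eqref{kontsevich} is an admissible choice. Let $\Sigma$ consist of the two axes. Statements (2) and (3) are Theorem \ref{denominators} for the constant sequence $F_{nc}$ or $F_{nc}^{-1}$.

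If $F^n$ is Laurent, then a normalized lift of $F^n$ is Laurent by the same theorem. It differs from the lift $F_{nc}^n$ by an inner automorphism. The converse implication in (1) follows from Lemma \ref{expansion}.
\end{proof}

\section{A map of order twelve}

In this section $k=\mathbf C$, and we prove Proposition \ref{sharp}. Put
\[
G:(s,t)\mapsto(t^{-1},st),\qquad\omega_0=\frac{ds\wedge dt}{st}.
\]
The map $G$ has order six and preserves $\omega_0$.

\begin{lemma}\label{root}
There is $F\in\Aut K$ with $F^2=G$ which does not preserve $\omega_0$.
\end{lemma}

\begin{proof}
Put $(s_1,s_2,s_3)=(s,t,1/st)$ and $\alpha_j=(1+s_j)/(1-s_j)$, with indices modulo $3$. Then
\[
\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1=-1,\qquad G(\alpha_j)=-\alpha_{j+1}.
\]
Let $\zeta$ be a primitive cube root of unity and let $r_j=\alpha_1+\zeta^j\alpha_2+\zeta^{2j}\alpha_3$. The quadric becomes $r_1r_2=r_0^2+3$, so $K=\mathbf C(r_0,r_1)$. We have $G(r_0)=-r_0$ and $G(r_1)=-\zeta^2r_1$. Hence $F:(r_0,r_1)\mapsto(ir_0,\,i\zeta r_1)$ satisfies $F^2=G$.

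From $ds_j/s_j=2\,d\alpha_j/(\alpha_j^2-1)$ and $\alpha_j^2-1=(\alpha_j+\alpha_{j+1})(\alpha_j+\alpha_{j+2})$ we get
\[
\omega_0=\frac4{(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)(\alpha_3+\alpha_1)}\cdot\frac{d\alpha_1\wedge d\alpha_2}{\alpha_1+\alpha_2}.
\]
The second factor is the residue form of the quadric, a constant multiple of $dr_0\wedge dr_1/r_1$. The three sums in the first factor are $-((\zeta^jr_1-r_0)^2+3)/(3\zeta^jr_1)$ for $j=0,1,2$. So $\omega_0$ is a constant multiple of
\[
\frac{r_1^2\,dr_0\wedge dr_1}{\prod_{j=0}^2\bigl((\zeta^jr_1-r_0)^2+3\bigr)} .
\]
Up to a constant factor, $F$ replaces $+3$ by $-3$ in this formula, which moves the poles.
\end{proof}

Proposition \ref{sharp} follows from Lemma \ref{root} and the next lemma.

\begin{lemma}
Let $F^2=G$. If $F$ has a lift $\phi$ such that $\phi^2$ is Laurent, then $F$ preserves $\omega_0$.
\end{lemma}

\begin{proof}
The automorphism $\psi_0:(x,y)\mapsto(y^{-1},xy)$ of $\Gamma$ is a product of Nielsen transformations of the form \eqref{elementary}, so it is a lift of $G$. Its cube is $(x,y)\mapsto(xy)^{-1}(x^{-1},y^{-1})(xy)$. It follows that $\psi_0^6=\Ad_{q^{-1}}$, where $q=x^{-1}y^{-1}xy$.

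As $\phi^2$ is also a lift of $G$, we have $\phi^2=\Ad_a\psi_0$ for some $a\in D^*$. We use a theorem of Cohn \cite[\S7.9]{Co}: for a free ideal ring, the number of factors in a complete factorization of an element extends to a homomorphism from the multiplicative group of the universal field of fractions to $\mathbf Z$. Hence an element of $k[\Gamma]$ which is conjugate in $D$ to a unit of $k[\Gamma]$ is itself a unit, and so it has only one term. This applies to $\phi^2(x)$ and $\phi^2(y)$. Taking leading terms in $k((\Gamma))$, we find that $\phi^2=\Ad_c\psi_0$, where $c\in\Gamma$ is the leading monomial of $a$.

Replacing $\phi$ by $\Ad_h\phi\Ad_h^{-1}$ with $h\in\Gamma$ replaces $c$ by $hc\psi_0(h)^{-1}$. On $\Gamma/[\Gamma,\Gamma]=\mathbf Z^2$ we have $\det(1-\psi_0)=1$. So we may assume that $c\in[\Gamma,\Gamma]$. Then
\[
\phi^{12}=\Ad_g,\qquad g=c\,\psi_0(c)\cdots\psi_0^5(c)\,q^{-1}\in[\Gamma,\Gamma].
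\]

Let $I\subset A$ be the ideal generated by all $[a_1,a_2]=a_1a_2-a_2a_1$. By Lemma \ref{expansion}, for $v\in I$ the series $\iota(v)$ equals $f\cdot(xy-yx)$ plus terms of higher degree, with $f\in K$. Put $\omega(v)=f\,ds\wedge dt$. The same lemma gives
\[
\omega(b_1[a_1,a_2]b_2)=\bar b_1\bar b_2\,d\bar a_1\wedge d\bar a_2 .
\]
Thus $\omega$ commutes with the automorphisms \eqref{elementary}. Moreover $h\mapsto\omega(h-1)$ is a homomorphism $[\Gamma,\Gamma]\to\mathbf Z\omega_0$ which takes $q$ to $\omega_0$. If $\omega(c-1)=m\omega_0$, then
\[
\omega(g-1)=(6m-1)\,\omega_0\ne0 .
\]

Since $\phi$ commutes with $\Ad_g$ and the centre of $D$ is $k$, we have $\phi(g)=\lambda g$ with $\lambda\in k^*$. Let $\phi_0$ be a product of automorphisms \eqref{elementary} which induces $F$ and differs from $\phi$ by an inner automorphism. Then $\phi_0(g)$ is conjugate to $\lambda g$. Comparing commutative values gives $\lambda=1$.

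So $\phi_0(g-1)$ and $g-1$ are conjugate elements of $I$, and $\omega$ is non-zero on both. By Lemma \ref{expansion} their expansions have the same leading coefficient. Hence $\omega(\phi_0(g-1))=\omega(g-1)$, that is, $F$ preserves $\omega_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} A.~Berenstein, V.~Retakh, \emph{A short proof of Kontsevich's cluster conjecture}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 119--122.

\bibitem{Co} P.~M.~Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{Da} D.~Daigle, \emph{Birational endomorphisms of the affine plane}, J. Math. Kyoto Univ. \textbf{31} (1991), 329--358.

\bibitem{DK} P.~Di~Francesco, R.~Kedem, \emph{Discrete non-commutative integrability: proof of a conjecture by M.~Kontsevich}, Int. Math. Res. Not. (2010), 4042--4063.

\bibitem{Do} S.~K.~Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. \textbf{93} (1984), 453--460.

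\bibitem{FZ} S.~Fomin, A.~Zelevinsky, \emph{The Laurent phenomenon}, Adv. in Appl. Math. \textbf{28} (2002), 119--144.

\bibitem{KPS} M.-A.~Knus, R.~Parimala, R.~Sridharan, \emph{Non-free projective modules over $\mathbb H[X,Y]$ and stable bundles over $\mathbb P_2(\mathbb C)$}, Invent. Math. \textbf{65} (1981), 13--27.

\bibitem{Ko} M.~Kontsevich, \emph{Noncommutative identities}, arXiv:1109.2469.

\bibitem{LS} K.~Lee, R.~Schiffler, \emph{Proof of a positivity conjecture of M.~Kontsevich on non-commutative cluster variables}, Compos. Math. \textbf{148} (2012), 1821--1832.

\bibitem{Le} J.~Lewin, \emph{Fields of fractions for group algebras of free groups}, Trans. Amer. Math. Soc. \textbf{192} (1974), 339--346.

\bibitem{OS} M.~Ojanguren, R.~Sridharan, \emph{Cancellation of Azumaya algebras}, J. Algebra \textbf{18} (1971), 501--505.

\bibitem{Ru12} D.~Rupel, \emph{Proof of the Kontsevich non-commutative cluster positivity conjecture}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 929--932.

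\bibitem{Ru19} D.~Rupel, \emph{Rank two non-commutative Laurent phenomenon and pseudo-positivity}, Algebr. Comb. \textbf{2} (2019), 1239--1273; arXiv:1707.02696.

\bibitem{Us07} A.~Usnich, \emph{The action of the Cremona group on the non-commutative ring}, arXiv:0710.4561.

\bibitem{Us10} A.~Usnich, \emph{Non-commutative Laurent phenomenon for two variables}, arXiv:1006.1211.

\end{thebibliography}

\end{document}
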